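\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathfrak H}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the CLT for the stochastic wave equation]
{A short proof of the central limit theorem for the stochastic wave
equation with fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delgado-Vences, Nualart and Zheng proved that the normalized average over
$[-R,R]$ of the solution to the one-dimensional stochastic wave equation,
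with a noise that is white in time and fractional of index $H\in[1/2,1)$
in space, is within $CR^{H-1}$ of the normal law in total variation. We
give a short proof of this theorem and of its functional version, under
the same hypotheses and without Malliavin calculus. We perturb the noise
by an independent copy and apply one covariance inequality twice.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ solve the stochastic wave equation
\[
\frac{\partial^2u}{\partial t^2}=\frac{\partial^2u}{\partial x^2}
+\sigma(u)\frac{\partial^2W}{\partial t\,\partial x},
\qquad u(0,\cdot)=1,\quad \frac{\partial u}{\partial t}(0,\cdot)=0,
\]
on $\R_+\times\R$. The Gaussian field $W$ is Brownian in time and
fractional Brownian in space, with Hurst index $H\in[1/2,1)$. The function
$\sigma$ is Lipschitz and $\sigma(1)\neq0$. With
$K_r(x)=\frac12\one_{\{|x|\le r\}}$, the equation means that
\begin{equation}\label{mild}
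u(t,x)=1+\int_0^t\int_\R K_{t-s}(x-y)\,\sigma(u(s,y))\,W(ds,dy).
\end{equation}
For $R>0$, put
\[
G_R(t)=\int_{-R}^R\big(u(t,x)-1\big)\,dx,\qquad
\sigma_R^2=\Var G_R(t),\qquad F_R(t)=\frac{G_R(t)}{\sigma_R}.
\]
The purpose of this note is to give a simpler proof of the next two
theorems, both due to Delgado-Vences, Nualart and Zheng \cite{DNZ}.

\begin{theorem}\label{thm:tv}
Let $t>0$ and $Z\sim\mathcal N(0,1)$. There is a constant
$C=C(t,H,\sigma)$ such that, for all $R>0$,
\[
d_{\rm TV}\big(F_R(t),Z\big)\le CR^{H-1}.
\]
\end{theorem}

\begin{theorem}\label{thm:fclt}
Put $\eta(s)=\E[\sigma(u(s,0))]$ and $\xi(s)=\E[\sigma^2(u(s,0))]$. Let
$\kappa=\sqrt\xi$ if $H=1/2$, and $\kappa=\eta$ if $H>1/2$. For every
$T>0$, as $R\to\infty$,
\[
\big\{R^{-H}G_R(t)\big\}_{t\in[0,T]}\ \Rightarrow\
\Big\{2^H\int_0^t(t-s)\kappa(s)\,dB_s\Big\}_{t\in[0,T]}
\]
in $C([0,T])$, where $B$ is a standard Brownian motion.
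\end{theorem}

Here is the idea. Let $W'$ be an independent copy of $W$. The noises
$W+\eps W'$ and $W'-\eps W$ are again independent, and this fact yields an
exact identity of Stein type. It reduces Theorem \ref{thm:tv} to bounding
the variance of a double integral $\iint\Gamma(x,y)\,dx\,dy$, in which
$\Gamma(x,y)$ is a covariance with respect to $W'$. By finite speed of
propagation, $\Gamma(x,y)$ involves only the noise near $x$ and $y$.
Gebelein's inequality, applied first to $W'$ and then to $W$, bounds the
size of $\Gamma$ and then its covariances. The only estimate needed on the
perturbed equation is that its solution is within $O(\eps)$ of $u$ in
$L^4(\Omega)$, and this follows from Gronwall's lemma.

The proof in \cite{DNZ} follows the Malliavin--Stein approach of Huang,
Nualart and Viitasaari \cite{HNV}. It rests on a pointwise bound for the
Malliavin derivative $D_{s,y}u(t,x)$, as do the later extensions
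\cite{BNZ,NZ,BS}. That bound is combined with the linear equation for
$Du$, the Clark--Ocone formula and two variance estimates, each carried
out separately for $H=1/2$ and $H>1/2$. We replace all of this by one
variance estimate, valid for every $H$, and one lemma on the noise alone
(Lemma \ref{lem:mix}). For $H=1/2$, Li and Milesis \cite{LM} also avoid
Malliavin calculus, using finite speed of propagation and $m$-dependence.
They allow measurable functions of $u$, but their bound is in the
Kolmogorov distance, and $m$-dependence fails for $H>1/2$.

The closest earlier argument is that of Nourdin, Peccati and Yang
\cite{NPY}, who used Gebelein's inequality to estimate a Malliavin--Stein
variance in the Breuer--Major theorem. We take from them this idea and the
resulting integral of three correlation functions. Gebelein's inequality
is also mentioned in \cite{DNZ}, as a motivation for the theorems. Our
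identity is a finite-difference form of the duality formula used in
\cite{HNV,DNZ}, in the spirit of Stein couplings \cite{CR} and of the
exchangeable pairs of Nourdin and Zheng \cite{NoZ}. Differentiation along
an independent copy is familiar from the theory of Dirichlet forms
\cite{Bou}. For two single intervals, the angle estimate behind Lemma
\ref{lem:mix} was obtained in sharp form by Norros and Saksman \cite{NS},
through fractional Sobolev spaces. We need unions of two intervals, and we
give an elementary proof.

Section \ref{sec:prel} collects the tools. The two theorems are proved in
Sections \ref{sec:tv} and \ref{sec:fclt}, and Lemma \ref{lem:mix} in the
appendix. Throughout, a horizon $T>0$ is fixed, with $T=t$ for Theorem
\ref{thm:tv}. The letter $C$ stands for constants that depend only on $T$,
$H$ and $\sigma$, and $\|\cdot\|_p$ is the $L^p$ norm of a random
variable.

\section{Preliminaries}\label{sec:prel}

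We view the noise as an isonormal Gaussian process over
$\HH=L^2(\R_+;\HH_0)$. Here $\HH_0=L^2(\R)$ if $H=1/2$. If $H>1/2$, then
$\HH_0$ is the completion of the step functions for
\[
\langle g,h\rangle_{\HH_0}
=H(2H-1)\int_{\R^2}g(x)h(y)|x-y|^{2H-2}\,dx\,dy.
\]
In both cases $\|\one_{[a,b]}\|_{\HH_0}^2=(b-a)^{2H}$, and the inner
product of nonnegative functions is nondecreasing in each of them.

The It\^o--Walsh integral of a predictable field $\Phi$ is the $L^2$ limit
of integrals of elementary fields, and its second moment is
$\int_0^\infty\E\|\Phi(s,\cdot)\|_{\HH_0}^2\,ds$. For $p\ge2$, the
inequalities of Burkholder and Minkowski give
\begin{equation}\label{bdg}
\Big\|\int_0^t\int_a^b\Phi(s,y)\,W(ds,dy)\Big\|_p^2
\le c_p\,(b-a)^{2H}\int_0^t\sup_y\|\Phi(s,y)\|_p^2\,ds.
\end{equation}

We use the standard existence theorem \cite[Theorem 13]{Dal} (see also
\cite{Wal}): equation \eqref{mild} has a unique predictable solution with
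moments of every order bounded on $[0,T]\times\R$. This solution is
$L^2$-continuous and is the $L^2$ limit of the Picard iterates. Since the
noise is translation invariant, the law of $u(s,y)$ does not depend on
$y$.

For a finite set $A\subset\R$, let $\G_A$ be the $\sigma$-field generated
by the null sets and the variables $W(g)$, where $g$ is a step function
supported in $\R_+\times(A+[-T,T])$. Finite speed of propagation means
that
\begin{equation}\label{local}
u(t,x)\ \text{is $\G_{\{x\}}$-measurable for }t\le T.
\end{equation}
Indeed, at any point of the cone $\{(s,y):s\ge0,\ |y-x|\le T-s\}$, the
integral in \eqref{mild} runs over a subset of that cone. By induction,
the Picard iterates restricted to the cone are adapted to the filtration
of the noise in $\R_+\times[x-T,x+T]$, and so is their limit.

\subsection{Gebelein's inequality}

Let $\HH_1,\HH_2$ be closed subspaces of $\HH$, and let $\theta\in[0,1]$
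be the supremum of $|\langle g,h\rangle_\HH|$ over unit vectors
$g\in\HH_1$, $h\in\HH_2$. If $U$ and $V$ are square-integrable functions
of $W|_{\HH_1}$ and $W|_{\HH_2}$ respectively, then
\begin{equation}\label{geb}
|\Cov(U,V)|\le\theta\,\|U\|_2\|V\|_2;
\end{equation}
see \cite{Geb}, and \cite{NPY} for this form. We recall the reason. The
$n$th chaos kernels of $U$ and $V$ lie in $\HH_1^{\otimes n}$ and
$\HH_2^{\otimes n}$, and the orthogonal projection from the first space to
the second has norm $\theta^n\le\theta$. Summing over $n\ge1$ and using
the Cauchy--Schwarz inequality gives \eqref{geb}.

Define
\[
\rho(x)=\begin{cases}
\one_{\{|x|\le2T\}}&\text{if }H=1/2,\\
(1+|x|)^{2H-2}&\text{if }H>1/2.
\end{cases}
\]
In both cases,
\begin{equation}\label{rho}
\int_{-2R}^{2R}\rho(x)\,dx\le CR^{2H-1}\qquad\text{for all }R>0.
\end{equation}
In the appendix we estimate $\theta$ for our noise and obtain the
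following.

\begin{lemma}\label{lem:mix}
Let each of $A,B\subset\R$ consist of one or two points. If
$U\in L^2(\G_A)$ and $V\in L^2(\G_B)$, then
\[
|\Cov(U,V)|\le C\rho\big(\dist(A,B)\big)\,\|U\|_2\|V\|_2.
\]
\end{lemma}

\subsection{Stein's method}

The distance $d_{\rm TV}(F,Z)$ is the supremum of $|P(F\in A)-P(Z\in A)|$
over Borel sets $A$. Stein's bound \cite[Theorem 3.3.1]{NP} states that,
for integrable $F$,
\begin{equation}\label{stein}
d_{\rm TV}(F,Z)\le\sup_f\big|\E[Ff(F)]-\E[f'(F)]\big|,
\end{equation}
where $f$ ranges over the bounded $C^1$ functions with
$\|f'\|_\infty\le2$.

\section{Proof of Theorem \ref{thm:tv}}\label{sec:tv}

Put $\varphi_r(y)=\int_{-R}^RK_r(x-y)\,dx$, which is zero for $r\le0$. By
the stochastic Fubini theorem,
\begin{equation}\label{GR}
G_R(t)=\int_0^T\int_\R\varphi_{t-s}(y)\,\sigma(u(s,y))\,W(ds,dy),
\qquad t\le T.
\end{equation}
For $0\le r\le T\le R$ we have
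$r\one_{\{|y|\le R-T\}}\le\varphi_r(y)\le r\one_{\{|y|\le R+T\}}$.
Hence, for $r,r'\in[0,T]$ and $R\ge T$,
\begin{equation}\label{sandwich}
rr'(2R-2T)^{2H}\le\langle\varphi_r,\varphi_{r'}\rangle_{\HH_0}
\le rr'(2R+2T)^{2H}.
\end{equation}
Theorem \ref{thm:tv} requires only a lower bound on the variance.

\begin{lemma}\label{lem:var}
Let $t>0$. Then $\sigma_R>0$ for all $R>0$, and there is
$c=c(t,H,\sigma)>0$ such that $\sigma_R^2\ge cR^{2H}$ for $R\ge2t$.
\end{lemma}

\begin{proof}
By \eqref{GR}, the isometry and Jensen's inequality in $\HH_0$,
\[
\sigma_R^2
=\int_0^t\E\big\|\varphi_{t-s}\,\sigma(u(s,\cdot))\big\|_{\HH_0}^2\,ds
\ge\int_0^t\eta^2(s)\,\|\varphi_{t-s}\|_{\HH_0}^2\,ds.
\]
The right side is positive, because $\eta$ is continuous and
$\eta(0)=\sigma(1)\ne0$. By \eqref{sandwich} with $T=t$, we may take
$c=\int_0^t(t-s)^2\eta^2(s)\,ds$.
\end{proof}

The next proposition is the main step. We allow several times so that it
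also serves for Theorem \ref{thm:fclt}.

\begin{proposition}\label{prop:main}
Let $G=\sum_{j=1}^ma_jG_R(t_j)$, where $t_j\in[0,T]$ and
$\sum_j|a_j|\le1$. For every $R>0$ and every $f\in C^1(\R)$ with bounded
derivative,
\[
\big|\E[Gf(G)]-\E[G^2]\,\E[f'(G)]\big|\le C\|f'\|_\infty R^{3H-1}.
\]
\end{proposition}

\begin{proof}
We work on a product space $\Omega\times\Omega'$, whose second factor
carries an independent copy $W'$ of $W$, and write $\E'$ for integration
over $\Omega'$. Stochastic integrals refer to the filtration
$(\mathcal F_s)$ generated by both noises.

\medskip\noindent
\emph{Step 1: Perturbation of the noise.}
For $\eps\in(0,1]$, let $u^\eps$ solve \eqref{mild} with $W$ replaced by
$W^\eps=W+\eps W'$. As $W^\eps$ is $\sqrt{1+\eps^2}$ times a copy of $W$,
the facts of Section \ref{sec:prel} apply to it. Set
\[
X_\eps=\frac{u^\eps-u}{\eps},\qquad
Y(t,x)=\int_0^t\int_\R K_{t-s}(x-y)\,\sigma(u(s,y))\,W'(ds,dy).
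\]
Subtracting the equations for $u^\eps$ and $u$, we find
\[
X_\eps(t,x)=Y(t,x)+\int_0^t\!\int_\R K_{t-s}(x-y)
\frac{\sigma(u^\eps(s,y))-\sigma(u(s,y))}{\eps}W^\eps(ds,dy).
\]
By \eqref{bdg}, $\|Y(t,x)\|_4\le C$. By \eqref{bdg} and the Lipschitz
property, the bounded function $q(t)=\sup_x\|X_\eps(t,x)\|_4^2$ satisfies
$q(t)\le C+C\int_0^tq(s)\,ds$. Gronwall's lemma gives
\begin{equation}\label{L4}
\|X_\eps(t,x)\|_4+\|Y(t,x)\|_4\le C
\qquad(t\le T,\ x\in\R,\ 0<\eps\le1).
\end{equation}
Write $X_\eps(x)=\sum_ja_jX_\eps(t_j,x)$ and $Y(x)=\sum_ja_jY(t_j,x)$, and
put
\[
M_\eps=\int_{-R}^RX_\eps(x)\,dx,\qquad N=\int_{-R}^RY(x)\,dx.
\]
Then $G+\eps M_\eps$ is the variable $G$ computed from $u^\eps$ in place
of $u$. In particular, it is a function of $W^\eps$.

\medskip\noindent
\emph{Step 2: A Stein identity.}
For $\eps\in[0,1]$, the jointly Gaussian noises $W^\eps=W+\eps W'$ and
$\widetilde W=W'-\eps W$ are uncorrelated, hence independent. So the
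increments of $\widetilde W$ after time $s$ are independent of the
$\sigma$-field generated by $\mathcal F_s$ and the whole of $W^\eps$. It
follows that a stochastic integral against $\widetilde W$ has conditional
mean zero given $W^\eps$: this is immediate for elementary integrands, and
it passes to $L^2$ limits. Now $Y(t,x)-\eps(u(t,x)-1)$ is such an
integral. Using this with $\eps>0$ and with $\eps=0$, we get
\[
\E\big[(N-\eps G)f(G+\eps M_\eps)\big]=0,\qquad
\E'[Y(x)]=0,\qquad \E[Nf(G)]=0.
\]
The first and third equalities give
\begin{equation}\label{identity}
\E\big[Gf(G+\eps M_\eps)\big]
=\E\Big[N\,\frac{f(G+\eps M_\eps)-f(G)}{\eps}\Big].
\end{equation}
The right side equals $\E[M_\eps NJ_\eps]$, where
$J_\eps=\int_0^1f'(G+\lambda\eps M_\eps)\,d\lambda$.

Let $\eps\to0$ with $R$ fixed. By \eqref{L4}, $\eps M_\eps\to0$ in $L^4$
and $M_\eps N$ is bounded in $L^2$. Since $f'$ is bounded and continuous,
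$J_\eps\to f'(G)$ in $L^2$. As $G$ depends on $W$ only, \eqref{identity}
yields
\[
\E[Gf(G)]=\lim_{\eps\to0}\E[f'(G)S_\eps],
\qquad\text{where } S_\eps=\E'[M_\eps N].
\]
The choice $f(z)=z$ shows that $\E[S_\eps]\to\E[G^2]$. Therefore
\begin{equation}\label{covform}
\E[Gf(G)]-\E[G^2]\,\E[f'(G)]=\lim_{\eps\to0}\Cov\big(f'(G),S_\eps\big).
\end{equation}

\medskip\noindent
\emph{Step 3: The variance of $S_\eps$.}
We have
\[
S_\eps=\int_{[-R,R]^2}\Gamma(x,y)\,dx\,dy,\qquad
\Gamma(x,y)=\E'[X_\eps(x)Y(y)].
\]
Let $\G'_A$ be defined from $W'$ as $\G_A$ is from $W$. By \eqref{local}
and its proof, $X_\eps(x)$ and $Y(x)$ have
$\G_{\{x\}}\otimes\G'_{\{x\}}$-measurable versions.

First freeze $W$ and apply Lemma \ref{lem:mix} to $W'$, with $A=\{x\}$ and
$B=\{y\}$. Since $\E'[Y(y)]=0$, we obtain, almost surely,
\[
\Gamma(x,y)^2\le C\rho(x-y)^2\,\E'[X_\eps(x)^2]\,\E'[Y(y)^2].
\]
Take expectations. The Cauchy--Schwarz and Jensen inequalities, together
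with \eqref{L4}, give
\[
\|\Gamma(x,y)\|_2\le C\rho(x-y)\,\|X_\eps(x)\|_4\|Y(y)\|_4\le C\rho(x-y).
\]

Next, $\Gamma(x,y)$ is $\G_{\{x,y\}}$-measurable by Fubini's theorem.
Lemma \ref{lem:mix}, now applied to $W$, gives
\[
\big|\Cov\big(\Gamma(x_1,x_2),\Gamma(y_1,y_2)\big)\big|
\le C\rho(x_1-x_2)\rho(y_1-y_2)\sum_{k,l=1}^2\rho(x_k-y_l).
\]
Integrate over $[-R,R]^4$. By symmetry the four terms contribute equally.
In the term $k=l=1$, integrate in $x_2$, $y_2$, $y_1$ and $x_1$, in this
order. By \eqref{rho},
\[
\Var S_\eps\le CR\Big(\int_{-2R}^{2R}\rho(x)\,dx\Big)^3\le CR^{6H-2},
\]
uniformly in $\eps$. The proposition now follows from \eqref{covform} and
the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
Take $T=t$ and $G=G_R(t)$. For $f$ as in \eqref{stein}, apply Proposition
\ref{prop:main} to $z\mapsto f(z/\sigma_R)$ and divide by $\sigma_R$. This
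gives
\[
d_{\rm TV}\big(F_R(t),Z\big)\le C\sigma_R^{-2}R^{3H-1}.
\]
For $R\ge2t$, the right side is at most $CR^{H-1}$ by Lemma \ref{lem:var}.
For $R<2t$, we have $d_{\rm TV}\le1\le(2t)^{1-H}R^{H-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:fclt}}\label{sec:fclt}

In this section $R\ge T$.

\medskip\noindent
\emph{Step 1: Tightness.}
For $r'\le r\le T$, the function $K_r-K_{r'}$ is nonnegative and has
integral at most $r-r'$. Hence
$0\le\varphi_r-\varphi_{r'}\le(r-r')\one_{[-2R,2R]}$, and \eqref{GR} and
\eqref{bdg} give
\[
\E\big[|G_R(t)-G_R(t')|^2\big]\le CR^{2H}|t-t'|^2,\qquad t,t'\in[0,T].
\]
Since $G_R(0)=0$, Kolmogorov's criterion shows that the processes
$R^{-H}G_R$ have continuous versions, whose laws are tight in $C([0,T])$.

\medskip\noindent
\emph{Step 2: Covariances.}
We claim that, uniformly in $r,r',s\in[0,T]$,
\[
\E\big\langle\varphi_r\,\sigma(u(s,\cdot)),
\varphi_{r'}\,\sigma(u(s,\cdot))\big\rangle_{\HH_0}
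=\kappa^2(s)\langle\varphi_r,\varphi_{r'}\rangle_{\HH_0}+o(R^{2H}).
\]
For $H=1/2$ this holds with no error term. For $H>1/2$, Lemma
\ref{lem:mix} and \eqref{local} give
$|\Cov(\sigma(u(s,y)),\sigma(u(s,z)))|\le C\rho(y-z)$. After scaling $y$
and $z$ by $R$, the error is therefore at most
\[
CR^{2H}\int_{[-2,2]^2}\rho\big(R(y-z)\big)\,|y-z|^{2H-2}\,dy\,dz,
\]
and this integral tends to zero by dominated convergence. The claim, the
isometry, \eqref{GR} and \eqref{sandwich} now yield
\begin{equation}\label{covlim}
\lim_{R\to\infty}\frac{\E[G_R(t)G_R(t')]}{R^{2H}}
=2^{2H}\int_0^{t\wedge t'}(t-s)(t'-s)\kappa^2(s)\,ds.
\end{equation}
This is the covariance of the Gaussian process in Theorem \ref{thm:fclt}.

\medskip\noindent
\emph{Step 3: Finite-dimensional distributions.}
Let $G$ be as in Proposition \ref{prop:main}. Let $v_R$ and $\chi_R$ be
the variance and the characteristic function of $R^{-H}G$. The
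proposition, applied to the real and imaginary parts of
$z\mapsto\exp(i\lambda R^{-H}z)$, gives
\[
|\chi_R'(\lambda)+\lambda v_R\chi_R(\lambda)|\le C|\lambda|R^{H-1}.
\]
Integrating the derivative of $e^{v_R\lambda^2/2}\chi_R(\lambda)$, we
obtain
\[
\big|\chi_R(\lambda)-e^{-v_R\lambda^2/2}\big|\le C\lambda^2R^{H-1}.
\]
By \eqref{covlim} and the Cram\'er--Wold device, the finite-dimensional
distributions converge to those of the stated limit. With Step 1, this
proves the theorem. \qed

\section{Appendix: Proof of Lemma \ref{lem:mix}}

Let $d=\dist(A,B)$. If $H=1/2$, then $\G_A$ and $\G_B$ are independent for
$d>2T$, and the Cauchy--Schwarz inequality covers $d\le2T$. Now let
$H>1/2$. The Cauchy--Schwarz inequality again covers $d<4T$, so assume
$d\ge4T$ and put $n=\lfloor d/(2T)\rfloor-1$. Then $n\ge1$ and
$n\ge d/(6T)$, and the sets $A+[-T,T]$ and $B+[-T,T]$ are at distance at
least $2nT$. Let $g$ and $h$ be step functions on $\R$ supported in these
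two sets respectively. We will show that
\begin{equation}\label{angle}
|\langle g,h\rangle_{\HH_0}|\le4n^{2H-2}\,\|g\|_{\HH_0}\|h\|_{\HH_0}.
\end{equation}
Integrating in time and using the Cauchy--Schwarz inequality then gives
the same bound in $\HH$. Thus \eqref{geb} applies with
$\theta\le4n^{2H-2}\le C\rho(d)$, which proves the lemma.

As in P\'olya's criterion \cite{Pol}, we write the kernel as a mixture of
triangular functions:
\[
|x|^{2H-2}=(2-2H)(3-2H)\int_0^\infty(\ell-|x|)_+\,\ell^{2H-4}\,d\ell.
\]
Put $g_\ell(z)=\int_z^{z+\ell}g(x)\,dx$, and define $h_\ell$ in the same
way. The set of $z$ for which $[z,z+\ell]$ contains both $x$ and $y$ has
measure $(\ell-|x-y|)_+$. By Fubini's theorem, for a constant $c_H>0$ and
any two step functions,
\begin{equation}\label{polya}
\langle g,h\rangle_{\HH_0}
=c_H\int_0^\infty\langle g_\ell,h_\ell\rangle_{L^2(\R)}\,
\ell^{2H-4}\,d\ell.
\end{equation}

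For $\ell\ge2T$, our function $g_\ell$ vanishes outside at most two open
intervals of length $\ell+2T\le2\ell$. Hence, for each $z$, at most four
terms of the sum
\[
g_{n\ell}(z)=\sum_{k=0}^{n-1}g_\ell(z+k\ell)
\]
are nonzero, and so
$\|g_{n\ell}\|_{L^2(\R)}^2\le4n\|g_\ell\|_{L^2(\R)}^2$. A change of
variables and \eqref{polya} give
\begin{align*}
c_H\int_{2nT}^\infty\|g_\ell\|_{L^2(\R)}^2\,\ell^{2H-4}\,d\ell
&=c_H\,n^{2H-3}\int_{2T}^\infty\|g_{n\ell}\|_{L^2(\R)}^2\,
\ell^{2H-4}\,d\ell\\
&\le4n^{2H-2}\|g\|_{\HH_0}^2,
\end{align*}
and likewise for $h$. Finally, $g_\ell h_\ell=0$ for $\ell<2nT$, since no
interval of length $\ell$ meets both supports. So only $\ell\ge2nT$
contributes to \eqref{polya} for the pair $g,h$, and the Cauchy--Schwarz
inequality gives \eqref{angle}. \qed

\end{document}
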